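# A short proof of the $L^p$ Poincaré inequality on semialgebraic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large $p$, Shartser proved local and global $L^p$ Poincaré inequalities for differential forms on a compact semialgebraic set. He also identified the $L^p$ cohomology of a normal such set with its singular cohomology. We reprove these results, including the Lipschitz retraction theorem behind them, from textbook facts on semialgebraic sets. The new ingredients are a short proof of Valette's regular vector theorem and a factorization of polynomials, up to bounded ratio, into Lipschitz functions. Neither the preparation theorem nor Lipschitz cell decomposition is used.

## 1. Introduction

### The statements

Let $M\subset\mathbb R^n$ be a bounded semialgebraic smooth submanifold with the induced metric, and let $X=\overline M$. The components of $M$ may have different dimensions. The main example is the regular part $M=X_{\rm reg}$ of a compact semialgebraic set $X$.

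Let $W^k(M)$ be the Banach space of $k$-forms $\omega$ such that $\omega$ and its weak differential $d\omega$ are in $L^p$. Let $H^k_p(M)$ be the cohomology of this complex.

Let $\mathcal C$ be the sheaf on $X$ whose sections over an open set $O$ are the locally constant functions on $O\cap M$. Call $X$ *normal* if $M\cap B(a,\varepsilon)$ is connected for every $a\in X$ and all small $\varepsilon$. This holds if small spheres meet $M$ in connected sets, which is the hypothesis in [S]. For normal $X$, $\mathcal C$ is the constant sheaf $\mathbb R$.

**Theorem A.** *There is $p_0$ such that the following hold for $p_0<p<\infty$ and $k\ge1$.*

**(a)** *Every $a\in X$ has arbitrarily small open neighbourhoods $U$ such that every smooth closed $L^p$ $k$-form $\omega$ on $M\cap U$ has a smooth primitive $\xi$ on $M\cap U$ with $\|\xi\|_p\le C\|\omega\|_p$.*

**(b)** *There is a canonical isomorphism $H_p^*(M)\cong H^*(X;\mathcal C)$, and these spaces are finite-dimensional. If $X$ is normal, they are the singular cohomology $H^*(X;\mathbb R)$.*

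**(c)** *Every smooth closed $L^p$ $k$-form $\omega$ on $M$ whose class in $H^k(X;\mathcal C)$ vanishes has a smooth primitive $\xi$ on $M$ with $\|\xi\|_p\le C\|\omega\|_p$.*

*The constants $C$ do not depend on $\omega$.*

This contains [S, Corollary 3.4, Theorem 4.3, Proposition 5.8]. For normal $X$, the integral of $\omega$ over a cycle is defined in [S] by the Čech–de Rham zigzag, which computes the isomorphism in (b) up to sign. So the hypothesis of (c) says exactly that all these integrals vanish.

The introduction and Lemma 5.5 of [S] omit normality, but without it one must use $\mathcal C$. For example, the cup $X=(S^1\times[0,1])\cup(D^2\times\{0\})$ is contractible, yet the angular form on its side is bounded, closed and not exact on $X_{\rm reg}$.

The difficulty lies in the following geometric theorem. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\sim g$ if $f\lesssim g\lesssim f$.

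**Theorem B.** *Let $\mathcal F$ be a finite family of locally bounded semialgebraic functions $\mathbb R^n\to[0,\infty)$. There is $N\ge1$ with the following property. Every $a\in\mathbb R^n$ has arbitrarily small open semialgebraic neighbourhoods $U$ with a Lipschitz semialgebraic map $r:[0,1]\times U\to U$ such that $r_0\equiv a$, $r_1=\mathrm{id}$, $r_t(a)=a$, and, for $0<t\le1$, $q,q'\in U$ and $f\in\mathcal F$,*

- **(B1)** $t^N|q-q'|\lesssim|r_tq-r_tq'|\lesssim t\,|q-q'|$;
- **(B2)** $t^Nf(q)\lesssim f(r_tq)\lesssim f(q)$;
- **(B3)** $f(r_tq)\lesssim t\,f(q)$ *if $f$ is Lipschitz and $f(a)=0$.*

The implied constants may depend on $a$ and $U$, but $N$ does not. With the complement at the end of Section 4, this gives the retraction theorem [S, Theorem 6.12].

### Previous work

Valette constructed Lipschitz contractions of subanalytic germs and computed $L^\infty$ cohomology [V2]. Shartser [S] added the power estimates needed for finite $p$. Valette later proved the Lipschitz conic structure theorem and the de Rham theorem for large $p$ [V3], and then a global Poincaré inequality with boundary conditions [V6]. His results cover subanalytic sets. The most recent full account of the geometry that I know is [V5, Chapter 3].

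These proofs share two substantial inputs.

1. **The regular vector theorem** [V1]. Its current proof [V4] is a four-step induction. It uses partitions into almost flat pieces, a uniform choice of directions transverse to several planes, and the Kurdyka–Parusiński decomposition into quasiconvex cells [KP].
2. **The preparation theorem** of Parusiński and Lion–Rolin (see [V5, Chapter 1]). From it one deduces that every function is piecewise comparable to a product of powers of distances to sets [V1, Proposition 4.3].

The proofs then adapt the first input so that it preserves cones, and lift a contraction from $\mathbb R^{n-1}$ to $\mathbb R^n$.

### What is new

The contribution is the proof, which differs from the known ones in three places.

- **Section 2** replaces the first input. The property to be proved is stable under finite unions, so it suffices to treat one graph with bounded gradient. For one graph, there is only a choice between two directions.
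- **Section 3** replaces the second input by an elementary lemma on one polynomial. This is the step that is special to semialgebraic sets.
- **Section 4** carries out the lift without cones and without computing derivatives. One power-mean formula replaces the case analysis of [S, §§6, 8] and [V2].

The plan of straightening and then lifting affinely on vertical segments is Valette's. The towers below are a set-theoretic form of his regular systems of hypersurfaces. Also taken from [V1] are the ideas of prescribing an open set of directions and of interleaving two systems, and the map in Proposition 2. In Section 5, the integral estimate and the sheaf argument follow [S], and the open mapping theorem is used as in [V6].

### Conventions

In Sections 2–4, sets and maps are semialgebraic. A set is *thin* if it has empty interior. We use the Tarski–Seidenberg theorem, cylindrical decomposition into smooth cells, and the following standard consequences [BCR]:

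- Boundaries are thin, and so are closures and finite unions of thin sets.
- A thin set lies in the zero set of a nonzero polynomial.
- A bounded function of one variable has one-sided limits.

Section 5 also uses triangulability and the finiteness of the volume of $M$.

## 2. Straightening a thin set

Let $v\ne0$. Call $E\subset\mathbb R^n$ *$v$-lower* if $E-sv'\subset E$ for all $s\ge0$ and all $v'$ in some neighbourhood of $v$. This condition is open in $v$, and it is preserved by finite unions and intersections.

A *tower* is a chain
$$\emptyset=E_0\subset E_1\subset\dots\subset E_{m+1}=\mathbb R^n$$
with *directions* $v_1,\dots,v_{m+1}$ such that $E_{i-1}$ and $E_i$ are both $v_i$-lower. Its *floors* are the sets $G_i=E_i\setminus E_{i-1}$. A segment $[q,q+sv']\subset G_i$ with $s>0$ is *rising* if $v'$ lies in a fixed, sufficiently small neighbourhood of $v_i$.

**Splitting rule.** *Suppose $\chi:G_i\to\mathbb R$ takes finitely many values and is nondecreasing along rising segments. Then the floor $G_i$ can be replaced by the level sets of $\chi$, each with direction $v_i$.*

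Indeed, let $q\in G_i$ and $q'=q-sv'$, with $s>0$ and $v'$ near $v_i$. Either $q'\in E_{i-1}$, or the whole segment $[q',q]$ lies in $G_i$ and $\chi(q')\le\chi(q)$. Hence each set $E_{i-1}\cup\{\chi\le c\}$ is $v_i$-lower.

**Lemma 1.** *For every $S\subset\mathbb R^n$ and every nonempty open $\Omega\subset\mathbb R^n\setminus\{0\}$, the set $S$ is a union of floors of a tower with directions in $\Omega$.*

*Proof.* Call $S$ *good* if this holds for every $\Omega$. For $n=1$, cut the line at the boundary points of $S$, and order the resulting points and intervals in the direction of some $v\in\Omega$. We proceed by induction on $n$.

*Step 1. In any dimension, finitely many good sets have a common tower with directions in $\Omega$. In particular, their union is good.*

Take a tower $(E_i)$ with directions in $\Omega$, and let $S'$ be good. For each $i$, choose an open $\Omega_i\subset\Omega$ containing $v_i$ such that $E_{i-1}$ and $E_i$ are $v$-lower for all $v\in\Omega_i$. Take a tower $(E'_j)$ for $S'$ with directions $v'_j\in\Omega_i$. Replace the step $E_{i-1}\subset E_i$ by the chain
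$$E_{i-1}\cup(E_i\cap E'_j),\qquad j=0,1,\dots,$$
with directions $v_j'$. The new floors are the sets $G_i\cap G'_j$. So $S'$ and all the old floors are unions of new floors.

*Step 2. Cylinders $B\times\mathbb R$ are good. So is the graph of a $C^1$ function $g$ with $|\nabla g|\le L$ on an open set $B\subset\mathbb R^{n-1}$.*

Choose $\bar v\in\mathbb R^{n-1}$, $c\in\mathbb R$ and $\delta,\varepsilon>0$ with
$$B(\bar v,\varepsilon)\times[c-2\delta,c+2\delta]\subset\Omega,\qquad \varepsilon<|\bar v|,\qquad L\varepsilon<\delta .$$
A tower $(E_i)$ in $\mathbb R^{n-1}$ with directions $\bar v_i\in B(\bar v,\varepsilon)$ gives a tower $(E_i\times\mathbb R)$ with directions $(\bar v_i,c_i)\in\Omega$. Here each $c_i\in[c-2\delta,c+2\delta]$ may be chosen freely. By induction, cylinders are therefore good.

For the graph, use induction and Step 1 to choose $(E_i)$ so that
$$B_-=\{x\in B:\nabla g(x)\cdot\bar v\le c\}\quad\text{and}\quad B_+=B\setminus B_-$$
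are unions of floors.

- If $G_i\subset B_-$, take $c_i=c+2\delta$ and $F(x,y)=y-g(x)$.
- If $G_i\subset B_+$, take $c_i=c-2\delta$ and $F(x,y)=g(x)-y$.

In both cases the derivative of $F$ along $(\bar v_i,c_i)$ is at least $\delta$ on $G_i\times\mathbb R$. Since $\nabla F$ is bounded, $F$ increases along rising segments. Split these floors by $\chi=\operatorname{sign}F$. The graph of $g$ is now a union of floors.

*Step 3. Every thin set lies in a thin good set.*

Outside a set of dimension at most $n-2$, a thin set is a smooth hypersurface. Partition it according to which coordinate of the normal is largest in absolute value. Decompose each part cylindrically, with that coordinate last.

The cells of dimension $n-1$ are graphs over open sets, with partial derivatives bounded by $1$. What remains has dimension at most $n-2$, so it lies in a cylinder over a thin set. Goodness is invariant under permutations of coordinates, so Steps 1 and 2 apply.

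*Step 4. Every set $S$ is good.*

By Step 3, take a tower with directions in $\Omega$ in which a thin set $T\supset\partial S$ is a union of floors. A floor that contains a rising segment contains a neighbourhood of its midpoint, because $E_{i-1}$ and $E_i$ are lower for all nearby directions. So the floors inside $T$ have no rising segments. In the other floors, segments miss $\partial S$, so the indicator function $1_S$ is constant along them. Split every floor by $\chi=1_S$. ∎

**Proposition 2** (regular vector theorem [V1]). *For every thin $A\subset\mathbb R^n$ there is a bi-Lipschitz homeomorphism $h$ of $\mathbb R^n$ such that $h^{-1}(A)$ lies in the union of the graphs of Lipschitz functions $\eta_1\le\dots\le\eta_m$ on $\mathbb R^{n-1}$.*

*Proof.* Assume $A\neq\emptyset$. Take a tower for $A$ and discard its empty floors. A thin floor $G_i$ lies in $\partial E_{i-1}\cup\partial E_i$. Hence $A\subset\partial E_1\cup\dots\cup\partial E_m$.

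Let $E$ be $v$-lower, nonempty and different from $\mathbb R^n$. Write points as $z+sv$ with $z\perp v$. For some $L$, the conditions $z+sv\in E$ and $s'<s-L|z-z'|$ imply $z'+s'v\in E$. So $z\mapsto\sup\{s:z+sv\in E\}$ is finite and $L$-Lipschitz. Its graph is $\partial E$, and its closed subgraph is $\overline E$.

Choose a bi-Lipschitz parametrization $\sigma_1:\mathbb R^{n-1}\to\partial E_1$. For $2\le i\le m$, the sets $\partial E_{i-1}$ and $\partial E_i$ are ordered Lipschitz graphs in the same direction $v_i$. Projection along $v_i$ therefore gives bi-Lipschitz parametrizations
$$\sigma_i=\sigma_{i-1}+\theta_iv_i:\mathbb R^{n-1}\to\partial E_i,$$
with $\theta_i\ge0$ Lipschitz. Put $\eta_1=0$ and $\eta_i=\eta_{i-1}+\theta_i$, and set $\eta_0=-\infty$, $\eta_{m+1}=+\infty$.

On the closed band $\eta_{i-1}(x)\le y\le\eta_i(x)$, define
$$h(x,y)=\sigma_j(x)+(y-\eta_j(x))\,v_i,\qquad j\in\{i-1,i\}\cap\{1,\dots,m\}.$$
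The choice of $j$ does not matter, and the formulas agree where bands meet. Each formula defines a bi-Lipschitz homeomorphism of $\mathbb R^n$ that maps $\{\eta_{i-1}<y\le\eta_i\}$ onto $\overline{E_i}\setminus\overline{E_{i-1}}$.

So $h$ is a bijection, and each of $h$ and $h^{-1}$ is Lipschitz on the members of a finite closed cover of $\mathbb R^n$. Cutting a segment into finitely many pieces shows that both are Lipschitz. Finally, $h$ maps the graph of $\eta_i$ onto $\partial E_i$. ∎

## 3. Factoring into Lipschitz functions

**Lemma 3.** *Let $P$ be a real polynomial of degree $D\ge1$ on $\mathbb R^n$. There are a closed thin set $A$ and Lipschitz functions $\rho_1,\dots,\rho_D\ge0$ such that, on $\mathbb R^n$,*
$$|P|\sim\rho_1\cdots\rho_D\qquad\text{and}\qquad\operatorname{dist}(\cdot,A)\lesssim\rho_j\quad\text{for all } j .$$

The factors come from the Newton polygon of the Taylor expansion of $P$. The smallest one corresponds to Hörmander's estimate for the distance to the complex zeros [H, Lemma 11.1.4].

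*Proof.* Let $c_j(q)$ be the Euclidean norm of the vector of degree-$j$ coefficients of $z\mapsto P(q+z)$. Then $c_0=|P|$, and $c_D$ is a positive constant.

The function $\log\max_jc_j(q)s^j$ is convex and piecewise linear in $\log s$. Its slopes are integers in $[0,D]$, and its last slope is $D$. List the values of $s$ where the slope jumps, each repeated according to the size of the jump. Complete the list with zeros to get $0\le\beta_1(q)\le\dots\le\beta_D(q)$. These functions are semialgebraic. By the equivalence of norms on polynomials of degree at most $D$,
$$\Phi(q,s):=\max_{|z|\le s}|P(q+z)|\ \sim\ \max_jc_j(q)s^j\ =\ c_D\prod_{j=1}^D\max(s,\beta_j(q)).\tag{1}$$
Letting $s\to0$ gives $|P|\sim\beta_1\cdots\beta_D$.

*The factors are comparable to Lipschitz functions.* Let $\delta=|q-q'|>0$. For $s\ge\delta$ we have $\Phi(q,s)\le\Phi(q',2s)\lesssim\Phi(q',s)$, and likewise with $q$ and $q'$ exchanged. Put $\gamma_i=\max(\delta,\beta_i(q))$ and $\gamma'_i=\max(\delta,\beta_i(q'))$. Applying (1) with radius $\max(s,\delta)$ gives
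$$\prod_i\max(s,\gamma_i)\sim\prod_i\max(s,\gamma_i')\qquad\text{for all }s>0 .$$
For $0\le j\le D$,
$$\inf_{s>0}\ s^{-j}\prod_i\max(s,\gamma_i)=\gamma_{j+1}\cdots\gamma_D ,$$
and the same holds for the $\gamma_i'$. Dividing consecutive products gives $\gamma_j\sim\gamma'_j$. Hence $\beta_j(q)\lesssim\beta_j(q')+|q-q'|$. So the $1$-Lipschitz function
$$\rho_j(q)=\inf_{q'}\big(\beta_j(q')+|q-q'|\big)$$
satisfies $\rho_j\sim\beta_j$.

*The set $A$.* Let $e_1,\dots,e_n$ be the standard basis. Let $A_l$ be the set of $q$ such that the polynomial $z\mapsto P(q+ze_l)$ has a complex root with real part $0$. It contains $\{P=0\}$. Outside $\{P=0\}$, it meets each line parallel to $e_l$ in at most $D$ points. So $A=\bigcup_l\overline{A_l}$ is thin.

Let $q\notin A$. For each root $z$ of $P(q+ze_l)$, the point $q+(\operatorname{Re}z)e_l$ is in $A$, so $|z|\ge\operatorname{dist}(q,A)$. Summing over the roots gives
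$$\Big|\frac{\partial_lP(q)}{P(q)}\Big|=\Big|\sum_z\frac1z\Big|\le\frac{D}{\operatorname{dist}(q,A)} .$$
Let $s=\frac12\operatorname{dist}(q,A)$. Integrating this bound along the radii of $B(q,s)$ gives $\Phi(q,s)\lesssim|P(q)|$. By (1), this means $\prod_j\max(s/\beta_j(q),1)\lesssim1$. So $s\lesssim\beta_j(q)$ for every $j$. ∎

**Corollary 4.** *Let $\mathcal F$ be a finite family of functions $\mathbb R^n\to[0,\infty)$, with $n\ge1$. There are a nonempty closed thin set $A$ and finitely many Lipschitz functions $\rho_j\gtrsim\operatorname{dist}(\cdot,A)$ such that, on each component of $\mathbb R^n\setminus A$, each $f\in\mathcal F$ satisfies*
$$f\equiv0\qquad\text{or}\qquad f\sim\prod_j\rho_j^{\,w_j}.\tag{2}$$
*The exponents $w_j\in\mathbb Q$ depend on $f$ and on the component.*

*Proof.* The graph of $f$ is thin, so there is a nontrivial relation $\sum_{i\in I}P_if^i=0$ with nonzero polynomials $P_i$. Where $f$ and all the $P_i$ are nonzero, the two terms of largest absolute value are comparable, since the sum vanishes. If their indices are $i\ne i'$, then
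$$f\sim|P_i/P_{i'}|^{1/(i'-i)} .$$
Partition this region according to the pair $(i,i')$, and apply Lemma 3 to each nonconstant $P_i$. Let $A$ contain the resulting thin sets, the boundaries of the pieces, and the boundary of $\{f=0\}$, for all $f\in\mathcal F$. Enlarging $A$ preserves the inequalities $\rho_j\gtrsim\operatorname{dist}(\cdot,A)$. ∎

## 4. Proof of Theorem B

We use induction on $n$. The case $n=0$ is trivial, with $N=1$.

Apply Corollary 4 to $\mathcal F$, and then Proposition 2 to $A$. The conclusions of Corollary 4 and of Theorem B are invariant under bi-Lipschitz changes of coordinates. So we may assume that $A$ lies in the union of the graphs of Lipschitz functions $\eta_i$. Write points as $(x,y)\in\mathbb R^{n-1}\times\mathbb R$.

### Step 1. Walls

Put
$$u(x,y)=\min_i|y-\eta_i(x)|,\qquad b_{ij}(x)=\rho_j(x,\eta_i(x)).$$
The function $u$ is Lipschitz and vanishes on $A$, so $u\lesssim\operatorname{dist}(\cdot,A)\lesssim\rho_j$. If $i$ attains the minimum at $(x,y)$, then also $|\rho_j(x,y)-b_{ij}(x)|\lesssim u(x,y)$. Therefore
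$$\rho_j(x,y)\sim\max\big(u(x,y),\,b_{ij}(x)\big).\tag{3}$$

Consider the Lipschitz functions
$$\eta_i,\qquad \tfrac12(\eta_i+\eta_{i'}),\qquad \eta_i\pm b_{ij}.\tag{4}$$
Sort their values at each point into increasing order. This gives finitely many Lipschitz functions $\zeta_1\le\zeta_2\le\cdots$, whose graphs we call *walls*.

### Step 2. Between two walls, each $f$ is comparable to a mean of its end values

Fix $x$ and $l$ with $\zeta_l(x)<\zeta_{l+1}(x)$. The open vertical interval between these walls lies in one component of $\mathbb R^n\setminus A$. By the choice of the walls, the following hold on this interval:

- the least index $i$ attaining the minimum in $u$ is constant;
- $u$ is positive and affine in $y$;
- each $u-b_{ij}(x)$ has constant sign.

So (2) and (3) give, for $f\in\mathcal F$,
$$f(x,y)\sim c(x)\,u(x,y)^w ,$$
with constants independent of $x$ and $y$. The exponent $w=w_{f,l}(x)$ is the sum of those $w_j$ for which $u>b_{ij}$. If $f$ vanishes on the interval, or the interval is empty, set $c=w=0$. Then $w_{f,l}$ is semialgebraic and takes finitely many values.

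Put $f_l(x)=f(x,\zeta_l(x))$. Let $f_l^+(x)$ and $f_l^-(x)$ be the limits of $f(x,y)$ as $y$ tends to $\zeta_l(x)$ from above and from below. Since $u$ is affine on the interval, for $0<\tau<1$ and $w\ne0$ we obtain
$$f\big(x,(1-\tau)\zeta_l(x)+\tau\zeta_{l+1}(x)\big)\sim\Big((1-\tau)f_l^+(x)^{1/w}+\tau f_{l+1}^-(x)^{1/w}\Big)^{w}.\tag{5}$$
If $w<0$, then $u$ is positive at both ends because $f$ is locally bounded, and both limits are positive. If $w=0$, read the right side as $f_l^+(x)$. In every case, the right side is nondecreasing in the two end values and homogeneous of degree one in them.

### Step 3. The lift

Let $\mathcal F'$ consist of the following functions on $\mathbb R^{n-1}$, for all $f\in\mathcal F$ and all $l$:

- the widths $\zeta_{l+1}-\zeta_l$;
- the functions $u_l(x)=u(x,\zeta_l(x))$;
- the functions $f_l$, $f_l^+$ and $f_l^-$;
- the indicators of the level sets of $w_{f,l}$.

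These are locally bounded and nonnegative. Let $N'$ be the exponent that the induction hypothesis gives for $\mathcal F'$. Nothing so far depends on the point $a$.

If $a\notin A$, then near $a$ each $f$ satisfies $f\equiv0$ or $f\sim1$. So $r_tq=a+t(q-a)$ works on a small cube.

Now let $a=(a',a_n)\in A$. Let $\zeta_{l_0},\dots,\zeta_{l_1}$ be the walls through $a$. Take $U'$ and $r'$ for $\mathcal F'$ at $a'$, and put
$$U=\{(x,y):x\in U',\ \zeta_{l_0}(x)-\varepsilon<y<\zeta_{l_1}(x)+\varepsilon\}.$$
By continuity, we may take $U'$ and $\varepsilon$ so small that:

- $U$ meets no other wall;
- over $U'$, the functions (4) whose graphs contain $a$ lie between $\zeta_{l_0}$ and $\zeta_{l_1}$;
- on $U$, the minimum in $u$ is attained only by functions $\eta_i$ whose graphs contain $a$;
- $\rho_j\sim1$ on $U$ whenever $\rho_j(a)>0$.

Define
$$r_t(x,y)=\big(r'_tx,\ \varphi_{t,x}(y)\big).$$
Here $\varphi_{t,x}$ is the continuous function that sends $\zeta_l(x)$ to $\zeta_l(r'_tx)$ for $l_0\le l\le l_1$, is affine between these points, and has slope $t$ outside them.

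For $l_0\le l<l_1$, the width $\theta=\zeta_{l+1}-\zeta_l$ is Lipschitz and vanishes at $a'$. By induction,
$$t^{N'}\theta\lesssim\theta\circ r'_t\lesssim t\,\theta .$$
So $\varphi_{t,x}$ is well defined, and its slopes lie between constant multiples of $t^{N'}$ and $t$. By construction, $r_t(U)\subset U$, $r_0\equiv a$, $r_1=\mathrm{id}$ and $r_t(a)=a$.

### Step 4. Proof of (B1)

The set $U$ is covered by the graphs over $U'$ of the functions
$$(1-\tau)\zeta_l+\tau\zeta_{l+1},\qquad\zeta_{l_1}+s,\qquad\zeta_{l_0}-s,$$
where $l_0\le l<l_1$, $0\le\tau\le1$ and $0\le s<\varepsilon$. Call these graphs *sheets*. They have a common Lipschitz constant. The map $r_t$ sends each sheet into a sheet, keeping $\tau$ and replacing $s$ by $ts$. In particular, $r_tq$ is Lipschitz in $t$, uniformly in $q$.

Let $q=(x,y)$ and $q'=(x',y')$. Choose a sheet through $q$, and let $q''$ be its point over $x'$. Then
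$$|q-q'|\sim|x-x'|+|q''-q'|,$$
$$|r_tq-r_tq'|\sim|r'_tx-r'_tx'|+|r_tq''-r_tq'| .$$
The first terms on the right are compared by (B1) for $r'$. The second terms are vertical distances, and are compared by the slope bounds for $\varphi_{t,x'}$. This proves (B1) with exponent $N'$. It also shows that $r$ is Lipschitz on $[0,1]\times U$.

### Step 5. Proof of (B2) and (B3)

If $f$ is Lipschitz and $f(a)=0$, then for $l_0\le l\le l_1$ the functions $f_l^+=f_l^-=f_l$ are Lipschitz and vanish at $a'$. So (B3) applies to them.

*On a wall*, both estimates are those for $f_l$.

*Between two walls*, $r_t$ preserves $l$ and $\tau$. It also preserves $w$, by (B2) for the indicators in $\mathcal F'$. So both estimates follow from (5) and the estimates for $f_l^+$ and $f_{l+1}^-$.

*Above the walls*, consider $U_+=U\cap\{y>\zeta_{l_1}(x)\}$. It is invariant under $r_t$ for $t>0$, and it misses $A$. It is connected because $U'$ is contractible.

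Suppose $\rho_j(a)=0$, and let $i$ attain the minimum in $u$ at a point of $U_+$. The graph of $\eta_i+b_{ij}$ then contains $a$, so it lies below that point. Thus $u>b_{ij}$ there, and (3) gives $\rho_j\sim u$ on $U_+$. Every other $\rho_j$ satisfies $\rho_j\sim1$.

Hence, on $U_+$, either $f\equiv0$ or $f\sim u^w$, where $w$ is a sum of some of the $w_j$. In the second case, look at the vertical line through $a$, on which $u=y-a_n$. Local boundedness forces $w\ge0$. If $f$ is Lipschitz and $f(a)=0$, then $w\ge1$.

On $U_+$ we have
$$u(x,y)=u_{l_1}(x)+\big(y-\zeta_{l_1}(x)\big).$$
The first term is a Lipschitz member of $\mathcal F'$ that vanishes at $a'$. The second is multiplied by $t$ under $r_t$. So $t^{N'}u\lesssim u\circ r_t\lesssim t\,u$. Raising this to the power $w$ gives (B2) with exponent $N'w$, and (B3).

The region below the walls is symmetric. We may therefore take $N=N'\max\big(1,\sum_j|w_j|\big)$, maximized over the finitely many relations (2). This does not depend on $a$. ∎

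### Complement: smoothness along strata

Theorem A does not need this, but it is part of [S, Theorem 6.12].

*One can also require a finite stratification of $U$ into connected smooth strata $S$ such that $r$ maps $(0,1]\times S$ smoothly into $S$, and each $f\in\mathcal F$ is smooth on $S$.*

Carry this assertion through the induction. Before straightening, enlarge $A$ so that every $f$ is smooth off $A$. Treat the points $a\notin A$ in the original coordinates, with one stratum.

Add to $\mathcal F'$ the positive and negative parts of the $\zeta_l$, of the $\eta_i$, and of the coordinates of the $\sigma_i$ from Proposition 2. Add also the indicators of the sets $\{\zeta_l=\zeta_{l+1}\}$ and $\{\zeta_l=\eta_i\}$.

The graphs and bands over the strata of $U'$ then stratify $U$. The frontier condition holds because the $\zeta_l$ are continuous on all of $U'$. The maps $r$ and $h$ are smooth on these strata by their formulas, and $h$ embeds each stratum because it is bi-Lipschitz. Each $f\circ h$ is smooth on the bands, which miss $h^{-1}(A)$, and on the graphs, because $f_l\in\mathcal F'$. This completes the induction.

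Now take for $\mathcal F$ the indicators of the strata of a given stratification. The new stratification refines it. On each stratum, (B1) gives
$$\|Dr_t\|\lesssim t\qquad\text{and}\qquad|\det Dr_t|\gtrsim t^{nN}.$$
These are Shartser's estimates. As in his proof, the strata are cells up to the bi-Lipschitz changes of coordinates made in the induction.

## 5. Proof of Theorem A

We first recall a smoothing fact that holds on every Riemannian manifold [Y, Theorem 2.7.1].

**Lemma 5.** *Let $V$ be a Riemannian manifold, $1<p<\infty$ and $\varepsilon>0$. If $\alpha\in W^j(V)$ and $d\alpha$ is smooth, then there is $\psi\in W^{j-1}(V)$ with $\|\psi\|_p+\|d\psi\|_p<\varepsilon$ such that $\alpha+d\psi$ is smooth.*

*Proof.* By the Poincaré lemma on balls (see [IL] for $L^p$ forms), the smooth forms and the forms locally in $W^\bullet$ are both fine resolutions of $\mathbb R$ on $V$. So the inclusion of the first complex in the second induces an isomorphism in cohomology. Hence $\alpha=\beta+d\gamma$, with $\beta$ smooth and $\gamma$ locally in $W^{j-1}$.

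Split $\gamma$ by a locally finite partition of unity and mollify each term. This gives a smooth $\gamma'$ such that $\psi=\gamma'-\gamma$ satisfies the required bound. Then $\alpha+d\psi=\beta+d\gamma'$ is smooth. ∎

Apply Theorem B to $\mathcal F=\{1_M\}$. Put $p_0=nN$ and fix $p>p_0$.

**Proof of (a).** Take $U$ and $r$ at $a$, and put $V=M\cap U$. By (B2) and continuity in $t$, the map $r_t$ sends each component of $V$ into itself for $t>0$. By (B1), its inverse is Lipschitz with constant $\lesssim t^{-N}$. So every Borel function $g$ on $V$ satisfies
$$\|g\circ r_t\|_p\lesssim t^{-p_0/p}\|g\|_p .$$

Let $\omega$ be a smooth closed $L^p$ $k$-form on $V$, with $k\ge1$. Write $r^*\omega=r_t^*\omega+dt\wedge\omega_t$. Almost everywhere we have $|Dr_t|\lesssim t$ and $|\partial_tr|\lesssim1$. Hence
$$\|r_t^*\omega\|_p\lesssim t^{\,k-p_0/p}\|\omega\|_p,\qquad\|\omega_t\|_p\lesssim t^{\,k-1-p_0/p}\|\omega\|_p .\tag{6}$$

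For $\varepsilon>0$, put $K_\varepsilon\omega=\int_\varepsilon^1\omega_t\,dt$. The homotopy formula
$$dK_\varepsilon\omega=\omega-r_\varepsilon^*\omega\tag{7}$$
holds weakly. To check this, work over a relatively compact chart of $V$. There, for $\varepsilon\le t\le1$, the map $r$ takes values in a compact subset of $V$. Extend it constantly in $t$ beyond $[\varepsilon,1]$, mollify, and project to $V$ through a tubular neighbourhood. The resulting smooth homotopies converge uniformly. Their differentials converge boundedly almost everywhere, also on the two ends. So the classical formula passes to the limit.

Since $p>p_0$, the second bound in (6) is integrable at $t=0$, and the first tends to $0$. By Minkowski's inequality, $K_\varepsilon\omega$ converges in $L^p$ to a form $K\omega$ with $\|K\omega\|_p\lesssim\|\omega\|_p$. By (7), $dK\omega=\omega$. For $\omega\neq 0$, Lemma 5 with $\varepsilon=\|\omega\|_p$ gives the smooth primitive $\xi=K\omega+d\psi$.

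**Proof of (b).** For $O$ open in $X$, let $\mathcal W^j(O)$ consist of the $j$-forms $\omega$ on $O\cap M$ such that $\omega$ and $d\omega$ are in $L^p$ near every point of $O$. These sheaves are fine, since they are modules over the smooth functions on $\mathbb R^n$. Since $X$ is compact, $\mathcal W^j(X)=W^j(M)$.

By Lemma 5, every closed $L^p$ form is cohomologous to a smooth one. Part (a) holds at every point of $X$ with the same $p_0$. So the complex $\mathcal W^\bullet$ is exact in positive degrees. Its kernel in degree $0$ is $\mathcal C$, because $M$ meets each ball in finitely many components, each of finite volume.

Thus $\mathcal W^\bullet$ is a fine resolution of $\mathcal C$, and $H_p^*(M)\cong H^*(X;\mathcal C)$.

Triangulate $X$ so that $M$ is a union of open simplices. The pair $(X,M)$ is locally a product along each open simplex, so $\mathcal C$ is constant of finite rank on it. Adding the simplices one at a time, the long exact cohomology sequence shows that $H^*(X;\mathcal C)$ is finite-dimensional. If $X$ is normal, then $\mathcal C=\mathbb R$, and we obtain the singular cohomology of the finite polyhedron $X$.

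**Proof of (c).** Let $Z^k$ be the Banach space of closed $L^p$ $k$-forms on $M$. By (b), the range of the bounded operator $d:W^{k-1}(M)\to Z^k$ consists of the forms with zero class, and it has finite codimension. A bounded operator between Banach spaces whose range has finite codimension has closed range.

By the open mapping theorem, every $\omega$ in the range equals $d\alpha$ for some $\alpha$ with $\|\alpha\|_p\le C\|\omega\|_p$. If $\omega$ is smooth and nonzero, Lemma 5 gives a smooth primitive $\xi=\alpha+d\psi$ with $\|\xi\|_p\le(C+1)\|\omega\|_p$. ∎
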